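# Echo spectroscopy of Anderson localization to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Short dephasing pulses make a wave in a random medium emit coherence echoes. These echoes have been worked out for one or two pulses and at most two diffusion modes. We determine the echo spectrum for any number $n$ of pulses and every order of the mode expansion, Hikami boxes included. Echoes are confined to $(3^n-1)/2$ times $\tau=\sum_jc_jt_j$, and the integers $c_j$ fix the direction of an echo and the order at which it first appears. In a finite, time-reversal invariant sample with generic parameters, every allowed echo occurs at exactly that order. We give its amplitude and line shape for weak kicks in the ergodic regime. In an infinite medium, $k$ unequal kicks produce an echo of order $k$ with positive amplitude. A single pulse produces a forward echo that survives broken time-reversal symmetry.

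## I. Introduction

A wave in a random medium localizes through a hierarchy of interference processes. The first of them, a path interfering with its time reverse, causes coherent backscattering. The second causes a coherent peak in the forward direction [2,3]. Higher processes involve more diffusion modes, joined by Hikami boxes, and an ordinary transport measurement sees only their sum.

Micklitz, Müller and Altland [1] proposed to separate these processes in time. From diagrams with one or two modes they obtained an echo at $2t_1$ after a pulse at $t_1$, and echoes at $t_1+t_2$, $2(t_2-t_1)$ and $2t_2-t_1$ after two pulses. They left open which echo times arise from $k$ modes.

The first echo has since been observed with cold atoms [4], and a one-loop analog has been derived for the terahertz response of metal films [5]. Related work concerns periodic or linear driving. Forward and backward peaks have been observed in a modulated kicked rotor [6]. Energy absorption in quantum dots has been calculated to two loops for periodic driving [7] and to four loops for linear driving [8]. We know of no result for a general pulse train beyond two modes.

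In this paper we answer the question of Ref. [1] for all pulse trains and all orders. Inspection of single diagrams cannot do this, because diagrams with Hikami boxes have both signs and may cancel. We therefore give two arguments. One excludes echoes diagram by diagram. The other sums all diagrams at the first order that is not excluded and shows that the sum is nonzero.

Section II states the classification, and Sec. III gives explicit echo signals. Section IV contains the derivations, which use the diffusive $\sigma$-model. Section V discusses limitations and experiments. Appendix A treats a single pulse, and Appendix B treats delays beyond the Heisenberg time.

## II. Feynman path approach to multi-pulse echoes

We consider a particle with Hamiltonian $H$ in a $d$-dimensional random medium of volume $\mathcal V$. The density of states per volume is $\nu$, the diffusion constant is $D$, and $\hbar=1$. Pulses at times $0<t_1<\dots<t_n$ act as kicks $K_j=e^{i\boldsymbol\kappa_j\cdot\mathbf r}$. They divide the time up to the observation at $t>t_n$ into intervals
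$$s_0=t_1,\qquad s_j=t_{j+1}-t_j,\qquad s_n=t-t_n .$$
With $U(s)=e^{-iHs}$, the evolution operator is $\mathcal U=U(s_n)K_n\cdots K_1U(s_0)$.

The probability of scattering from momentum $\mathbf p$ to $\mathbf p'$ has a forward and a backward coherent part. Relative to the incoherent background they are
$$
\begin{aligned}
X_F(t,\mathbf q)&=\mathcal N^{-1}\big\langle|\mathrm{tr}\,(e^{-i\mathbf q\cdot\mathbf r}\,\mathcal U)|^2\big\rangle, &\mathbf q&=\mathbf p'-\mathbf p,\\
X_B(t,\mathbf q)&=\mathcal N^{-1}\big\langle\mathrm{tr}\,(e^{-i\mathbf q\cdot\mathbf r}\,\mathcal U\,e^{i\mathbf q\cdot\mathbf r}\,\mathcal U^*)\big\rangle, &\mathbf q&=\mathbf p'+\mathbf p .
\end{aligned}\tag{1}
$$
The star is complex conjugation in position space. The traces run over an energy window of $\mathcal N$ levels, wide compared with all rates below, in which $\nu$ and $D$ are constant. We call the amplitudes $\mathcal U$ and $\mathcal U^*$ the particle and the hole.

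For each channel $\sigma=F,B$ we expand $X_\sigma=\sum_kX_\sigma^{(k)}$, with $X^{(k)}_\sigma\propto\nu^{1-k}$. The *order* $k$ of a diagram is its number of modes minus its number of Hikami boxes. Thus the single Cooperon has $k=1$, and the two-mode processes of Ref. [1] have $k=2$.

An *echo of order $k$* is a time at which $X^{(k)}_\sigma$ is not analytic. All peaks found in Ref. [1] are of this kind. Theorem 1 shows that sharp features cannot occur elsewhere.

### A. Echo times

Each piece of a path is traversed by the particle during one interval and by the hole during another, or the same, interval. A resonance occurs when some set of particle intervals is exactly used up by some set of hole intervals. Mark these sets by labels $a_j,b_j\in\{0,1\}$. The condition is
$$\sum_{j=0}^n(a_j-b_j)s_j=0 .\tag{2}$$

It fixes $t$ only if $a_n\ne b_n$, and we may take $a_n=0$, $b_n=1$. With $\epsilon_j=a_j-b_j\in\{0,\pm1\}$, so that $\epsilon_n=-1$, the resonance time is
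$$\tau_\epsilon=t_n+\sum_{j<n}\epsilon_js_j=\sum_{j=1}^nc_jt_j,\qquad c_j=\epsilon_{j-1}-\epsilon_j .\tag{3}$$

We call $\epsilon$ *admissible* if $\tau_\epsilon>t_n$. We call the pulse times *generic* if
$$\Delta=\min\Big\{\Big|\sum_{j<n}m_js_j\Big|:\ 0\neq m\in\{0,\pm1,\pm2\}^n\Big\}>0 .$$
There are then exactly $(3^n-1)/2$ admissible times. The same count is familiar from spin echoes [9].

### B. Order and direction of an echo

Put $w_F=1+\epsilon_0$ and $w_B=1-\epsilon_0$, and define
$$k_\sigma(\epsilon)=\tfrac12\Big(w_\sigma+\sum_j|c_j|\Big).$$
Since $\sum_jc_j=1+\epsilon_0$, this is
$$k_F=\sum_{c_j>0}c_j,\qquad k_B=1+\sum_{c_j<0}|c_j| .\tag{4}$$

The following statements concern the perturbation series of the $\sigma$-model, regularized on a lattice as in Sec. IV A.

**Theorem 1.** For arbitrary pulse times and kicks, with or without time-reversal symmetry:

(i) $X^{(k)}_\sigma$ is analytic for $t>t_n$, except at times $\tau_\epsilon$ with $k_\sigma(\epsilon)\le k$.

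(ii) If an open interval $I$ contains none of these times, $X_\sigma^{(k)}$ continues analytically to the strip $\mathrm{Re}\,t\in I$. There $|X_\sigma^{(k)}|\le A(1+|t|)^{2k-2}$, with $A$ independent of the kicks and of $\mathbf q$.

(iii) At $\mathbf q=0$ and for generic pulse times, $X_\sigma^{(k)}$ is analytic at $\tau_\epsilon$ unless $w_\sigma=0$.

By (ii) and Cauchy's estimate, the $m$th derivative at distance $u$ from the allowed times is at most a constant times $m!/u^m$, however strong the kicks are. A peak there that is much narrower than $u$ must have exponentially small height.

**Theorem 2.** Take a finite, time-reversal invariant sample, generic pulse times, and kicks and $\mathbf q$ along one axis. For every admissible $\epsilon$ and both channels, there is an echo at $\tau_\epsilon$ of order exactly $k_\sigma(\epsilon)$. This holds for all $D$ outside a discrete set and almost all kick strengths and $q$. It also holds within the family of equal kicks, and at $q=0$ when $w_\sigma=0$.

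The order of an echo can thus be read off from its time through Eq. (4). Its direction follows from $\epsilon_0$. It is exactly backward for $\epsilon_0=1$, exactly forward for $\epsilon_0=-1$, and visible only off axis for $\epsilon_0=0$. Since $k_\sigma\le n+1$, orders above $n+1$ add no new times.

For two pulses with $t_2>2t_1$ the complete list is as follows.

| Echo time | $(\epsilon_0,\epsilon_1)$ | $k_B$ | $k_F$ | At $\mathbf q=0$ | Process in Ref. [1] |
|---|---|---|---|---|---|
| $t_1+t_2$ | $(1,0)$ | 1 | 2 | backward | C1 |
| $2t_2$ | $(1,1)$ | 1 | 2 | backward | cusp of C1, damped by the first kick |
| $2t_2-t_1$ | $(0,1)$ | 2 | 2 | absent | C2b |
| $2t_2-2t_1$ | $(-1,1)$ | 3 | 2 | forward | D2, C2a |

## III. Momentum space echoes

We write $\theta=t-\tau_\epsilon$, and $\delta X$ for the sharp part of the signal. It sits on a background that is smooth on the scale $\Delta$. The relative corrections to Eqs. (5)–(7) are of order (peak width)$/\Delta$.

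### A. All echoes in the ergodic regime

Take the kicks and $\mathbf q$ along $x$, with $\int x\,d\mathbf r=0$. Let $C(t)=\langle x(t)x(0)\rangle$ be the classical equilibrium autocorrelation, which decays on the Thouless time $\tau_{\rm Th}$. Let $t_H=2\pi\nu\mathcal V$ be the Heisenberg time.

For $\tau_{\rm Th}\ll\Delta$, and to lowest order in $\kappa_j$ and $q$, the echo of order $k=k_\sigma(\epsilon)$ is
$$\delta X_\sigma=(-1)^{k+u_\sigma}\,\frac{\mathcal M_\sigma(\epsilon)}{t_H^{\,k-1}}\;q^{w_\sigma}\prod_j\kappa_j^{|c_j|}\;C^{*k}(\theta).\tag{5}$$
Here $u_F=w_F$, $u_B=1$, and $C^{*k}$ is the $k$-fold convolution, a peak of width of order $\tau_{\rm Th}$.

The positive integer $\mathcal M_\sigma$ counts pairings and is defined in Sec. IV E. For example, $\mathcal M_F=2$ at $2(t_2-t_1)$, and the two pairings are the processes D2 and C2a.

### B. Echoes of any order in an infinite medium

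Apply $k$ strong, unequal kicks, with $\tau_j=1/D\kappa_j^2\ll\Delta$ and $D|\boldsymbol\kappa_i\pm\boldsymbol\kappa_j|^2\Delta\gg1$ for $i\ne j$. Suppose that the alternating sum
$$\tau=2(t_k-t_{k-1}+t_{k-2}-\cdots)$$
exceeds $t_k$. This is the timing of a Carr–Purcell echo [10].

With time-reversal symmetry there is then an echo at $\tau$ and $\mathbf q=0$. It is backward for odd $k$ and forward for even $k$, and
$$\delta X=\frac{\Lambda_k}{(2\pi\nu)^{k-1}}\,(L_1*\cdots*L_k)(\theta),\qquad L_j(t)=e^{-|t|/\tau_j}.\tag{6}$$
The coefficient $\Lambda_k$ is the integral of a modulus squared and is strictly positive. It is independent of the kicks and scales as $(Dt)^{-d(k-1)/2}$ at fixed ratios of the pulse times. By Theorem 1, no lower order contributes a sharp feature at this time.

The first coefficients are $\Lambda_1=1$ and $\Lambda_2=(8\pi Ds_1)^{-d/2}$, which give the C1 and C2a echoes. The first new one belongs to a backward echo at $2(t_3-t_2+t_1)$:
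$$\Lambda_3=(8\pi D)^{-d}\,\big[\min(s_1,s_2)\,|s_1-s_2|\big]^{-d/2}.\tag{7}$$

### C. A forward echo from one pulse

For one pulse, Eq. (4) allows a forward echo of order two at $2t_1$, away from $\mathbf q=0$. Reference [1] reports no structure in the two-mode signal after one pulse, but this echo does occur.

Take an infinite medium and $\tau_e=1/D\kappa^2\ll t_1,\,t-t_1$. Appendix A shows that the two-diffuson process gives, at $\mathbf q=-\boldsymbol\kappa$,
$$X_F=\frac{\tau_e}{2\pi\nu(4\pi Dt)^{d/2}}\Big[1+\Big(1+\frac{|\theta|}{\tau_e}\Big)e^{-|\theta|/\tau_e}\Big],\qquad\theta=t-2t_1 .\tag{8}$$
With time-reversal symmetry, the two-Cooperon process adds the same amount. The signal doubles at the echo in either case.

## IV. Field theory

Sections IV A–C prove Theorem 1. Sections IV D and E derive Eqs. (5)–(7) and Theorem 2.

### A. Effective theory

We use the Keldysh action of Ref. [1] (see also Ref. [11]),
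$$iS=\frac{\pi\nu}{8}\int d\mathbf r\;\mathrm{tr}\big[2\partial^\phi Q-D(\nabla Q)^2\big].$$
The operator $\partial^\phi$ contains the time derivatives and the scalar potential of the pulses. Space is a finite lattice, or an infinite lattice with momenta in the Brillouin zone.

In retarded–advanced space we write
$$Q=\begin{pmatrix}1-2BB^\dagger&2B(1-B^\dagger B)^{1/2}\\2(1-B^\dagger B)^{1/2}B^\dagger&-1+2B^\dagger B\end{pmatrix}.$$
The term with $\partial^\phi$ involves only the diagonal blocks, so it is exactly quadratic in $B$. The Hikami boxes come from the gradient term and do not depend on the pulses.

The signals (1) are Fourier transforms of $\langle Q(\mathbf r)Q(\mathbf r')\rangle$, with diagonal blocks for $F$ and Cooperon blocks for $B$. We need three properties of their Wick expansion.

1. A diagram is a ribbon graph with two source vertices, $N_v$ boxes and $N_m$ ribbons. Each ribbon is a diffuson or a Cooperon, and $k=N_m-N_v$. A box has at least four legs, so $N_m\le2k-1$. The thickened graph is a surface $\Sigma$ with Euler characteristic $\chi=2-k$. Vertices from the Jacobian carry no factor $\nu$ and only increase $\chi$ at fixed order, so in general $\chi\ge2-k$.

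2. Every ribbon has one retarded and one advanced border, and time is continuous along borders. Closed borders vanish by causality. Hence the particle line passes once through every ribbon, and so does the hole line. Their ends meet at two *junctions* on the source vertices. For $F$, each line closes on itself. For $B$, the end of each line meets the start of the other.

3. The amplitude is an integral over the ribbon durations, which are nonnegative and add up to $t$. A ribbon is multiplied by $K_j$ or $K_j^*$ where one of its borders passes a pulse. Between such points it is a sum of terms $e^{-\gamma\ell}$, where $\ell$ is the elapsed time and $\gamma\ge0$ is an eigenvalue of the diffusion operator.

### B. Singular times

Cut the ribbons wherever either line passes a pulse. Each resulting piece $f$ lies in one particle interval $P_j$ and one hole interval $H_l$.

Fix which pulses fall on which ribbon, and in what order. There are finitely many such placements. Pulses that coincide identically are ordered by convention. For a given placement, the durations of the pieces range over the polyhedron
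$$\mathcal P=\Big\{\ell_f\ge0:\ \sum_{f\in P_j}\ell_f=\sum_{f\in H_j}\ell_f=s_j\ \text{ for }j<n\Big\}.$$
The diagram is a sum of integrals of $\exp(-\sum_f\gamma_f\ell_f)$ over the slices $\sum_f\ell_f=t$. The coefficients are independent of $\ell$ and bounded uniformly in the kicks and $\mathbf q$. A similar geometry underlies the piecewise polynomiality of double Hurwitz numbers [12].

Suppose that $I$ contains no value taken by $t$ at a vertex of $\mathcal P$. For $t\in I$, the slices are polytopes of one combinatorial type, and their vertices are affine functions of $t$. Triangulate them without new vertices, in the same way for all $t\in I$.

The integral over a simplex equals its volume times the average of the exponential over convex combinations of its vertices. The volume is a polynomial in $t$ of degree at most $N_m-1\le 2k-2$. The average is an entire function of $t$. For $\mathrm{Re}\,t\in I$ we have $\mathrm{Re}\,\ell_f\ge0$, because each $\ell_f$ is affine in $t$ with real coefficients. The exponential is then bounded by one. This gives the analyticity and the bound of Theorem 1 between vertex times.

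It remains to locate the vertices. At a vertex with $t>t_n$, form the bipartite graph $\Gamma$ whose nodes are the intervals $P_j,H_l$ and whose edges are the pieces with $\ell_f>0$.

The nodes $P_n$ and $H_n$ lie in different components of $\Gamma$. Otherwise we could add $+\eta,-\eta,\dots,+\eta$ to the durations along a simple path between them. This preserves all constraints for small $\eta$ of either sign, which is impossible at a vertex.

Each component is balanced: the total durations of its particle intervals and of its hole intervals both equal the sum over its edges. Now distribute the components over two *sides*, with $P_n$ on side 0 and $H_n$ on side 1. Let $a_j$ and $b_j$ be the sides of $P_j$ and $H_j$. These labels obey Eq. (2), so $t=\tau_\epsilon$.

### C. Bound on the order

Consecutive intervals are joined by *links*. These are the two junctions and the $2n$ points where a line passes a pulse.

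We choose the sides as follows. Start from the components of $P_n$ and $H_n$. Add the other components one at a time, each to the side of an already assigned component to which it is linked. All components are reached, since the intervals of each line form a chain.

Call a link a *jump* if it joins different sides, and let $J$ be the number of jumps. Because $c_j=(a_{j-1}-a_j)-(b_{j-1}-b_j)$, pulse $j$ carries at least $|c_j|$ jumps. The junctions carry $a_0+(1-b_0)=w_F$ jumps for $F$, and $b_0+(1-a_0)=w_B$ jumps for $B$. Hence
$$J\ge2k_\sigma(\epsilon).\tag{9}$$

The boundary of $\Sigma$ consists of the intervals and links. Draw a chord across every piece with $\ell_f>0$. By construction, the intervals, chords and non-jump links of side $i$ form a connected set $Y_i\subset\Sigma$. The sets $Y_0$ and $Y_1$ are disjoint.

Remove a thin neighborhood of $Y_1$ from $\Sigma$. Let $\Sigma_0$ be the component of the remainder that contains $Y_0$, and let $\Sigma_1$ be the rest of $\Sigma$. Both are connected, since every other component of the remainder borders on the removed neighborhood.

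Their common border meets $\partial\Sigma$ once at each jump. It therefore consists of $J/2$ arcs and possibly some circles. A connected surface with boundary has $\chi\le1$, so
$$2-k\le\chi(\Sigma)=\chi(\Sigma_0)+\chi(\Sigma_1)-\frac J2\le2-\frac J2 .\tag{10}$$
Together with Eq. (9), this gives $k\ge k_\sigma(\epsilon)$ and proves (i) and (ii).

For (iii), set $\mathbf q=0$ in Eq. (1). By cyclicity of the trace, $X_F$ depends on $s_0$ and $s_n$ only through $s_n+s_0$, and $X_B$ only through $s_n-s_0$. These are Ward identities of the $\sigma$-model and hold at each order.

Shift $s_0$ by a small $\eta$ while keeping the relevant combination fixed. The detuning $s_n-\sum_{j<n}\epsilon_js_j$ changes by $\pm w_\sigma\eta$. If $w_\sigma\ne0$, the shifted times lie on no resonance, by genericity. The signal is therefore analytic at the original time as well. ∎

### D. Summation at the minimal order

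We now sum all diagrams of the minimal order, using the standard separation of fast and slow modes [13]. We assume time-reversal symmetry.

Consider terms of Eq. (1) with $2k$ operator insertions, each of which is a jump. Between insertions lie *stretches* $e^{-iHy}$, where $y$ is a signed sum of intervals. The stretches alternate between the sides, $k$ on each. Their durations add up to $\theta$ on side 0 and to $-\theta$ on side 1. We shall verify in Sec. IV E that:

> (G) At $\theta=0$, every nonempty proper subset of the stretches on one side has a total duration of modulus at least $\Delta$.

Write each stretch as $\int dE\,e^{-iEy}\delta(E-H)$. The resulting averages are generated by the static form of the action,
$$S=\frac{\pi\nu}{8}\int d\mathbf r\;\mathrm{tr}\big[D(\nabla Q)^2+4i(\hat E-\hat{\mathcal J}(\mathbf r))Q\big].$$
Each stretch has its own index and energy. The matrix $\hat{\mathcal J}$ contains one source per insertion, multiplied by the inserted function of $\mathbf r$. It connects only different sides.

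The energy offset $\omega$ between the sides is conjugate to $\theta$. The sharp part of the signal therefore comes from $|\omega|\gg1/\Delta$, where modes that connect the two sides are fast.

Put $Q=\bar Qe^W$, where $\bar Q=\mathrm{diag}(Q_0,Q_1)$ is slow, and $W$ connects the sides and anticommutes with $\bar Q$. Let $R_i^\pm=(1\pm Q_i)/2$. To leading order in the slow energies and gradients, the components $R_0^\pm WR_1^\mp$ have the kernels $-D\nabla^2\mp i\omega$. Call their inverses $\Pi(\pm\omega)$. Gaussian integration over $W$ gives a vertex proportional to
$$\nu\sum_\pm\int d\mathbf r\,d\mathbf r'\;\Pi(\mathbf r,\mathbf r';\pm\omega)\;\mathrm{tr}\big[\hat{\mathcal J}(\mathbf r)R_0^\pm\hat{\mathcal J}(\mathbf r')R_1^\mp\big].\tag{11}$$

Each $\delta(E-H)$ is a difference of retarded and advanced Green functions. Terms in which a stretch meets no $Q$ cancel in this difference. Only the part of Eq. (11) containing both $Q_0$ and $Q_1$ survives, and its kernel is $\mathrm{Re}\,\Pi(\omega)$.

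A factor $\nu Q_i(\mathbf r)$ is, up to a constant, an insertion of the projector $|\mathbf r\rangle\langle\mathbf r|$ on side $i$. Equation (11) is thus a contraction rule, which replaces two insertions $f,g$ by
$$\frac{\tilde C_{fg}(\omega)}{2\pi\nu}\int d\mathbf r\;|\mathbf r\rangle\langle\mathbf r|\otimes|\mathbf r\rangle\langle\mathbf r| .\tag{12}$$
One projector joins the two adjacent stretches of side 0, and the other joins those of side 1. The function $\tilde C_{fg}$ is the Fourier transform of the classical correlation function $C_{fg}(t)$.

The constant in Eq. (12) is fixed by the single Cooperon, whose signal is $C_{fg}(\theta)$. By time-reversal symmetry, the rule applies to any two insertions, whatever the orientation of their lines.

Next we count powers of $\nu$.

- A vertex generated by fast modes is at most of order $\nu$ and contains at least two sources. There are at most $k$ such vertices, with equality only if all have the form (11).
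- A connected average of slow fields is invariant under a common shift of its energies. Its durations must therefore add up to zero, within the peak width. By (G), each side is a single connected average.
- A connected average of $k$ slow fields is at most of order $\nu^{1-k}$. This order is attained by the tree diagrams with one index cycle, which form a disc.

After division by $\mathcal N\propto\nu$, the order $\nu^{1-k}$ is reached only by $k$ contractions (12) and two discs. This is the case of equality in Eq. (10).

Denote the sum of all tree diagrams of a disc by
$$\Big\langle\mathrm{tr}\prod_{i=1}^k|\mathbf r_i\rangle\langle\mathbf r_i|\,U(y_i)\Big\rangle=\nu\int dE\;e^{-iE\sum_iy_i}\;\mathcal D(\mathbf r_1,\dots,\mathbf r_k).$$
Completeness of the position basis gives $\int d\mathbf r_2\cdots d\mathbf r_k\,\mathcal D=1$. Using $\mathcal N=\nu\mathcal V\int dE$ and integrating over $\omega$, we obtain
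$$\delta X=\frac1{(2\pi\nu)^{k-1}}\sum_M(C_1*\cdots*C_k)(\theta)\;\frac1{\mathcal V}\int\prod_id\mathbf r_i\;\mathcal D_0\mathcal D_1 .\tag{13}$$
The sum runs over the pairings $M$ of the $2k$ insertions that close the stretches of each side into a single cycle. The $C_i$ are the correlation functions of the pairs.

We need one property of $\mathcal D$. On a tree of modes, time defines a height function. By (G), any two projectors differ in height by at least $\Delta$, so the chain of modes between them lasts at least $\Delta$. A spatially nonuniform component cannot end at a box whose other legs are uniform, so it must propagate along such a chain. A component of $\mathcal D$ with relaxation rate $\gamma$ is therefore exponentially small in $\gamma\Delta$.

### E. Evaluation

**Ergodic regime.** Expand Eq. (1) in $\kappa_j$ and $q$, so that every insertion is the operator $x$. Where there is no insertion, adjacent intervals merge into one stretch. By the argument of Sec. IV B, a term can be singular at $\tau_\epsilon$ only if every jump carries an insertion.

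By the count leading to Eq. (9), the lowest monomial that qualifies is $q^{w_\sigma}\prod_j\kappa_j^{|c_j|}$. In this monomial every insertion is a jump. The labels $a_j,b_j$ are fixed wherever $\epsilon_j\ne0$. On each maximal block of zeros of $\epsilon$ they are equal and constant, either 0 or 1. We define $\mathcal M_\sigma(\epsilon)$ as the number of pairings $M$ in Eq. (13), summed over these choices.

To verify (G), take a subset of the stretches on side 1, with indicator functions $a'\le a$ and $b'\le b$. By genericity, its duration is below $\Delta$ in modulus only if $a'-b'=0$ or $a'-b'=\epsilon$.

In the first case, $a'=b'$ can be nonzero only on a block of zeros. The pulse that ends this block has $|c_j|=1$, so it has an insertion on one line only. On the other line, the stretch continues into an interval with $\epsilon\ne0$, where $a'=b'=0$. Hence the subset is empty. In the second case, the same argument shows that its complement is empty. Side 0 is treated in the same way.

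For $\tau_{\rm Th}\ll\Delta$, only the uniform component $\mathcal D=\mathcal V^{1-k}$ survives. Every pairing in Eq. (13) then contributes $t_H^{1-k}C^{*k}(\theta)$, times the factors $\pm i\kappa_j$ and $\pm iq$ of its insertions.

These factors have the same product for all labelings. A factor $-i$ arises from each jump of the hole line at a pulse, and their number is $1+b_0$ modulo 2. One more arises if the junction carrying $e^{-i\mathbf q\cdot\mathbf r}$ is a jump, that is, if $a_0=1$ for $F$ or $b_0=1$ for $B$. The total is $w_F$ modulo 2 for $F$, and is odd for $B$. With $i^{2k}=(-1)^k$ we obtain Eq. (5). In particular, the terms cannot cancel.

It remains to show that $\mathcal M_\sigma\ge1$. An admissible $\epsilon$ has an entry $+1$, so both lines have jumps and every stretch has two ends. Build $M$ one pair at a time. An unpaired insertion is the end of one open chain of stretches on each side, so at most two partners would close a cycle too early. While at least four insertions are unpaired, another partner exists. The last pair closes both cycles.

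**Proof of Theorem 2.** By Sec. IV B, the signal on either side of $\tau_\epsilon$ is the restriction of an entire function of $t$, $D$, $\kappa_j$ and $q$. An echo is present exactly when these two functions of $t$ differ.

At large $\omega$ we have $\tilde C(\omega)\propto D/\omega^2$, so $C^{*k}$ contains a nonzero term $|\theta|^{2k-1}$. By Eq. (5), the corresponding Taylor coefficient of the difference is nonzero at large $D$. Being entire in $D$, it vanishes only on a discrete set. For every other $D$, the difference is nonzero for almost all kicks and $q$.

The monomial in Eq. (5) is the only singular one of lowest degree, so the conclusion persists for equal kicks. It contains no $q$ when $w_\sigma=0$. Theorem 1 excludes all lower orders. ∎

**Infinite medium.** For the train of Sec. III B, the $\epsilon_j$ alternate in sign and $w_\sigma=0$ in the stated channel. The $2k$ operators $K_j,K_j^*$ are the only insertions, and each is a jump. Section IV D therefore applies without expanding in the kicks. Condition (G) holds as above.

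Contracting $e^{i\boldsymbol\kappa\cdot\mathbf r}$ with $e^{i\boldsymbol\kappa'\cdot\mathbf r}$ leaves a factor $e^{i(\boldsymbol\kappa+\boldsymbol\kappa')\cdot\mathbf r}$ under the integral (12). Since $\mathcal D_0\mathcal D_1$ is smooth on the scale $\sqrt{D\Delta}$, this is exponentially suppressed unless $\boldsymbol\kappa+\boldsymbol\kappa'=0$. Only the pairing of each $K_j$ with $K_j^*$ remains, and $C_j=L_j$.

Side 0 is then the chain $P_k,H_{k-1},P_{k-2},\dots$. It ends in $P_0$ for even $k$ and in $H_0$ for odd $k$, and is closed by the junction of $F$ or $B$, respectively. Side 1 is its complex conjugate. Equation (13) becomes Eq. (6), with
$$\Lambda_k=\frac1{\mathcal V}\int\prod_id\mathbf r_i\;|\mathcal D_0|^2 .$$
This is positive because $\mathcal D_0$ integrates to one. The stated scaling follows from dimensional analysis.

For $k=2$ and $k=3$, the cycle rises once and falls once in height. The disc is then a single diffusion mode with projectors inserted. It equals the product of heat kernels between the projectors, taken in order of height.

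For $k=2$ the height difference is $s_1$. For $k=3$ the heights are $0$, $s_1$ and $s_2$, so the gaps are $\min(s_1,s_2)$ and $|s_1-s_2|$. The square of a heat kernel of duration $s$ integrates to $(8\pi Ds)^{-d/2}$. This gives $\Lambda_2$ and Eq. (7).

## V. Summary and experimental realization

The echo spectrum of a pulse train is given at every order by Eqs. (3) and (4). Other times and lower orders are excluded diagram by diagram. In a generic finite sample with time-reversal symmetry, nothing further cancels.

The results have limits. The orders refer to the expansion in diffusion modes, and the line shapes require widths longer than the scattering time. An allowed echo need not be tall, as the cusp at $2t_2$ shows. In a strictly infinite medium, we have established the echoes of Secs. III B and C, but not the occurrence of every allowed one. Without time-reversal symmetry, we have shown only that Eq. (4) is a lower bound on the order.

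The most accessible new prediction is Eq. (8). It needs one pulse, as in the experiment of Ref. [4], with detection at $\mathbf p'=\mathbf p-\boldsymbol\kappa$. In two dimensions its height is $(\tau_e/t)/(8\pi^2\nu D)$ for each type of mode. A magnetic field that destroys the backward echo would leave half of this forward echo.

Each further pulse in Eq. (6) costs a factor of order $\tau_e/[\nu(Dt)^{d/2}]$, which favors low dimensions. The three-pulse echo (7) would be a direct test of the theory at an order where Hikami boxes contribute.

## Appendix A: Forward echo from a single pulse

The two-mode forward term describes a closed Brownian loop of duration $t$. The hole traverses it from a shifted starting point $\eta$, in the same sense for diffusons and in the opposite sense for Cooperons. After the Gaussian average over loops, each of the two processes contributes
$$\frac1{2\pi\nu(4\pi Dt)^{d/2}}\int_0^td\eta\;e^{-\Phi},\qquad\Phi=D\int_0^tdu\,|\mathbf A(u)-\bar{\mathbf A}|^2 .$$
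Here $\mathbf A(u)$ is the difference of the momenta given to particle and hole up to the point $u$ of the loop, and $\bar{\mathbf A}$ is its mean.

For $\mathbf q=-\boldsymbol\kappa$, the function $\mathbf A$ jumps by $+\boldsymbol\kappa$ at $u=0$ and $u=t_1$. For diffusons it jumps by $-\boldsymbol\kappa$ at $\eta$ and $\eta+t_1$, modulo $t$. The exponent $\Phi$ is large unless the jumps nearly cancel in pairs, and then $\bar{\mathbf A}$ is negligible. This happens in two regions.

- Near $\eta=0$ (mod $t$), $\Phi=2|\eta|/\tau_e$. The integral is $\tau_e$.
- Near $\eta=t_1$, with $t$ close to $2t_1$, $\Phi=(|\eta-t_1|+|\eta-t_1-\theta|)/\tau_e$. The integral is $(\tau_e+|\theta|)e^{-|\theta|/\tau_e}$.

Their sum is Eq. (8). For Cooperons the negative jumps lie at $\eta$ and $\eta-t_1$. The same two integrals result, with the regions exchanged.

## Appendix B: Delays beyond the Heisenberg time

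The list (3) is also complete in the limit opposite to perturbation theory. Let $H=T+\sum_rv_r|r\rangle\langle r|$ on $N$ sites, where $T$ is fixed and the $v_r$ have a joint probability density. Put $s_j=\lambda\bar s_j$ with fixed $\bar s_j>0$, and let $\lambda\to\infty$. We show that the part of any averaged transition probability that depends on $s_n$ tends to zero, unless $\bar s_n=\sum_{j<n}\epsilon_j\bar s_j$ for some $\epsilon$.

The coefficients of the characteristic polynomial of $H$ are polynomials in the $v_r$. Their top-degree parts are the elementary symmetric functions, so their Jacobian is a nonzero polynomial. Hence the coefficients have a joint density, and so do the ordered eigenvalues $E_\alpha$.

Expand particle and hole in eigenstates, $\alpha_j$ and $\beta_j$ during interval $j$. The probability is a finite sum of bounded random coefficients times phases
$$\exp\Big[-i\lambda\sum_j\bar s_j(E_{\alpha_j}-E_{\beta_j})\Big].$$
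Terms with $\alpha_n=\beta_n$ do not depend on $s_n$.

In every other term, $E_{\beta_n}$ is multiplied by $\lambda(\sum_{j<n}\epsilon_j\bar s_j-\bar s_n)$, where $\epsilon_j=\delta_{\alpha_j\beta_n}-\delta_{\beta_j\beta_n}$. Away from the list (3) this factor diverges, and the average vanishes by the Riemann–Lebesgue lemma. This is the coherence-pathway argument of magnetic resonance [9], with the disorder average in the role of inhomogeneous broadening.
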